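\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Upcrossings for actions of amenable groups]{Upcrossings, variation
and entropy for actions of countable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalikow and Weiss proved that the averages of a nonnegative function over
cubes in $\Z^d$ cross a given interval $k$ times with probability
exponentially small in $k$, at a rate independent of the action and the
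function. Gabor asked whether every amenable group has a F\o{}lner sequence
of this kind, and settled the case of bounded functions.

We answer the question positively for all nonnegative functions. We give an
explicit combinatorial condition, met by some F\o{}lner sequence in each
countably infinite amenable group, which implies universal exponential
upcrossing inequalities for both the ergodic theorem and the
Shannon--McMillan--Breiman theorem. Along suitable subsequences we obtain the
optimal order of the exponent for narrow intervals, as well as Bourgain's
variation and jump inequalities.

The results depend on whether the sets are almost invariant on both sides or
only on the left. In the latter case the best general bound for bounded
functions is of order $1/k$, and the $r$-variation is in general bounded on
$L^p$ only for $1<p\le r$.
\end{abstract}

\maketitle

\section{Introduction}

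\subsection{Background}

For a real sequence $(a_n)$ and $\alpha<\beta$, the number of
\emph{upcrossings} $N_{\alpha,\beta}(a_n)$ is the supremum of the $k$ for
which there are indices
\[
n_1<m_1<\dots<n_k<m_k\quad\text{with}\quad
a_{n_i}\le\alpha,\ a_{m_i}\ge\beta .
\]
The ergodic theorem has no universal rate of convergence, but Bishop
\cite{Bi} discovered that there are universal bounds on upcrossings. For the
Birkhoff averages of $f\ge0$ and $0<\alpha<\beta$, Ivanov \cite{Iv} showed
that $k$ upcrossings have probability at most $(\alpha/\beta)^{k-1}$. Kalikow
and Weiss \cite{KW} proved that the averages $A_nf$ over the cubes
$[-n,n]^d\subseteq\Z^d$ satisfy
\begin{equation}\label{eq:KW}
P\big(N_{\alpha,\beta}(A_nf)\ge k\big)\le c\rho^k
\qquad\text{for all }f\ge0,
\end{equation}
where $c$ and $\rho<1$ depend on neither the action nor $f$. Moriakov
\cite{Mo} extended this to balls in groups of polynomial growth.

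By Lindenstrauss's theorem \cite{Li}, every amenable group has F\o{}lner
sequences along which the pointwise ergodic theorem holds. Gabor \cite{Ga}
asked whether every amenable group has one satisfying a form of
\eqref{eq:KW}. He proved an exponential bound for \emph{bounded} $f$, along
sequences which have a two-sided $C$-tempered tail for every $C>1$.

Two related results raise the same problem. Hochman \cite{Ho09} proved a
universal exponential upcrossing inequality for the
Shannon--McMillan--Breiman (SMB) theorem over $\Z$. Bourgain \cite{Bo} and
Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} proved variation and jump
inequalities for Birkhoff averages, and Hong and Liu \cite{HL} extended these
to groups of polynomial growth.

The purpose of this paper is to prove all three kinds of inequality in every
countably infinite amenable group.

\subsection{Notation and preliminaries}

Throughout, $G$ is a countably infinite amenable group and $\{F_n\}$ is a
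sequence of finite subsets of $G$ with $|F_n|\ge n$. It is a \emph{left
F\o{}lner} sequence if $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$, and a
\emph{two-sided} one if also $|F_ng\triangle F_n|/|F_n|\to0$. Two-sided
F\o{}lner sequences always exist \cite{OW}. The sequence is
\emph{$C$-tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|\le C|F_n|$ for all $n$.

An \emph{action} is a measure preserving left action of $G$ on a probability
space $(\Omega,P)$. It need not be free or ergodic. For measurable
$f:\Omega\to\mathbb R$ put
\[
A_nf(x)=\frac1{|F_n|}\sum_{g\in F_n}f(gx).
\]
A measurable map $X$ from $\Omega$ to a finite set $\Sigma$ defines a
\emph{process}. We write $x(F)$ for the pattern $(X(gx))_{g\in F}$ and
$[x(F)]$ for the set of points having the same pattern on $F$ as $x$. With
logarithms to base $2$, the quantity appearing in the SMB theorem is
\[
I_n(x)=-\frac1{|F_n|}\log P([x(F_n)]).
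\]

Let $K\ni1_G$ be finite and symmetric. We call a finite set $F$
\emph{$(K,\eps)$-invariant} if
\[
|KFK|\le(1+\eps)|F|\qquad\text{and}\qquad
|\{g\in F:Kg\subseteq F\}|\ge(1-\eps)|F|.
\]
All but finitely many members of a two-sided F\o{}lner sequence have this
property. Finally, put $K_n=\{1_G\}$ for $n\le0$ and
\[
K_n=\bigcup_{i\le n}\big(F_i\cup F_i^{-1}\cup F_iF_i^{-1}\big)
\qquad(n\ge1).
\]

\subsection{Upcrossings}

Our hypothesis asks that the sequence become almost invariant under its own
earlier members after a bounded delay.

\begin{defn}\label{def:uniform}
The sequence $\{F_n\}$ is \emph{uniform} if for every $\eps>0$ there is an
$\ell\ge1$ such that $F_n$ is $(K_{n-\ell},\eps)$-invariant for all $n$. It is
\emph{uniform in volume} if it is increasing and for every $\eps>0$ there is
an $R$ such that $F_n$ is $(K_m,\eps)$-invariant whenever $|F_n|\ge R|F_m|$.
\end{defn}

Every two-sided F\o{}lner sequence has a uniform subsequence. Cubes in $\Z^d$
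and balls in groups of polynomial growth are uniform in volume (section
\ref{sub:examples}).

\begin{thm}\label{thm:avg}
Let $\{F_n\}$ be uniform or uniform in volume, and let $0<\alpha<\beta$. There
are $c$ and $\rho<1$, depending only on $\{F_n\}$ and $\beta/\alpha$, such that
for every action and every measurable $f\ge0$,
\[
P\big(N_{\alpha,\beta}(A_nf)\ge k\big)\le c\rho^k\qquad(k\ge1).
\]
\end{thm}

\begin{thm}\label{thm:smb}
Let $\{F_n\}$ be uniform or uniform in volume, let $0<\alpha<\beta$, and let
$\Sigma$ be finite. There are $c$ and $\rho<1$, depending only on $\{F_n\}$,
$\alpha$, $\beta$ and $|\Sigma|$, such that for every $\Sigma$-valued process,
\[
P\big(N_{\alpha,\beta}(I_n)\ge k\big)\le c\rho^k\qquad(k\ge1).
\]
\end{thm}

For sparser sequences we can determine how the rate in theorem \ref{thm:avg}
behaves as the interval shrinks.

\begin{thm}\label{thm:sharp}
There are absolute constants $C,c>0$ with the following property. Every
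two-sided F\o{}lner sequence in $G$ has a subsequence along which
\[
P\big(N_{\alpha,\beta}(A_nf)\ge k\big)\le
C\exp\Big(-c\,\frac{\beta-\alpha}{\beta}\,k\Big)
\]
for all actions, all measurable $f\ge0$, all $0<\alpha<\beta$ and all $k\ge1$.
\end{thm}

\subsection*{Remarks}
\begin{enumerate}
\item No F\o{}lner sequence admits a universal bound smaller than
$(\alpha/\beta)^{k-1}$ (proposition \ref{prop:lower}). So for
$\alpha\ge\beta/2$ the exponent in theorem \ref{thm:sharp} is optimal up to
the value of $c$.
\item Temperedness alone gives no universal bound, even for indicator
functions. Gabor's hypothesis does not imply \eqref{eq:KW}. Both failures
already occur in $\Z$ (proposition \ref{prop:Z}). In particular, for bounded
functions his theorem covers some sequences which ours does not.
\end{enumerate}

\subsection{Variation and jumps}

Define the \emph{$r$-variation}
\[
V_r(a_n)=\sup_{n_1<n_2<\dots}
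\Big(\sum_j|a_{n_{j+1}}-a_{n_j}|^r\Big)^{1/r}.
\]
Let $J_\lambda(a_n)$ be the supremum of the $k$ for which there are
$n_1<m_1\le\dots\le n_k<m_k$ with $|a_{m_i}-a_{n_i}|>\lambda$ for all $i$.

\begin{thm}\label{thm:var}
Every left F\o{}lner sequence in $G$ has a subsequence along which the
following hold for every action.
\begin{enumerate}
\item For $r>2$, the map $f\mapsto V_r(A_nf)$ is of weak type $(1,1)$ and is
bounded on $L^p$ for $1<p\le r$.
\item For $\lambda>0$, the map $f\mapsto\lambda J_\lambda(A_nf)^{1/2}$ is of
weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$.
\item If the sequence is two-sided, both maps are bounded on $L^p$ for all
$1<p<\infty$.
\end{enumerate}
The constants depend only on $p$ and $r$.
\end{thm}

Subsequences of uniform sequences are uniform, and theorems \ref{thm:sharp}
and \ref{thm:var} are proved for the same subsequence. Hence:

\begin{cor}
Every countably infinite amenable group has a two-sided F\o{}lner sequence
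which satisfies all the conclusions of theorems
\ref{thm:avg}--\ref{thm:var}.
\end{cor}

For left F\o{}lner sequences and $0\le f\le1$, theorem \ref{thm:var}(2) bounds
the probability of $k$ upcrossings along the subsequence by
$C(\beta-\alpha)^{-2}k^{-1}$. Since almost sure convergence needs no right
invariance, one could suspect that this bound and the restrictions on $p$ are
defects of the proof. They are not.

\begin{thm}\label{thm:left}
The group of finitely supported permutations of $\mathbb N$ has a $1$-tempered
left F\o{}lner sequence with the following property. For every subsequence and
every $k$ there are an action and an indicator function $f$ such that, along
that subsequence,
\[
P\big(N_{0,1}(A_nf)\ge k\big)\ge\frac1{8k}.
\]
Consequently no subsequence satisfies theorem \ref{thm:var}(1) for any $p>r$,
or theorem \ref{thm:var}(2) for any $p>2$.
\end{thm}

The proofs of theorems \ref{thm:avg} and \ref{thm:smb} start from the method
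Hochman used to bound return times from below
\cite[sections 4.3--4.4]{Ho06}, which builds on \cite{OW,Li,We}. From many
layers of translated F\o{}lner sets one greedily extracts an almost disjoint
family, and then uses this family to describe a large pattern economically.
Almost disjointness is of no use for an unbounded function, whose mass may lie
entirely in the overlaps. We therefore measure overlaps by an arbitrary
weight. We also allow the layers to vary from point to point and the sets to
be displaced from their base points. The resulting lemma feeds a volume growth
argument, the general scheme of which is due to Kalikow and Weiss \cite{KW}
and also underlies \cite{Ho09,Mo,Ga}.

Theorems \ref{thm:sharp} and \ref{thm:var} are proved by comparison with a
reverse martingale. This strategy comes from \cite{JKRW}. In amenable groups a
martingale comparison was used for maximal inequalities by Cadilhac and Wang
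\cite{CW}.

Section \ref{sec:examples} contains the examples and counterexamples,
including theorem \ref{thm:left}. Theorems \ref{thm:avg} and \ref{thm:smb} are
proved in section \ref{sec:exp}, and theorems \ref{thm:sharp} and
\ref{thm:var} in section \ref{sec:sharp}. Section \ref{sec:open} lists some
remaining problems.

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Uniform sequences}\label{sub:examples}

From a two-sided F\o{}lner sequence one can inductively choose a subsequence
in which $F_n$ is $(K_{n-1},1/n)$-invariant. It is uniform, with
$\ell=\lceil1/\eps\rceil$, since the condition is trivial for $n\le\ell$. A
strictly increasing sequence of finite subgroups is uniform with $\ell=1$.

The cubes $[-n,n]^d$ and $[0,n]^d$ are uniform in volume, because in both
cases $K_m\subseteq[-2m,2m]^d$. For the word balls $B_n$ in a group of
polynomial growth we have
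\[
K_m=B_{2m},\qquad K_mB_nK_m=B_{n+4m},\qquad K_mB_{n-2m}\subseteq B_n .
\]
By Pansu's theorem \cite{Pa}, $|B_n|/n^d$ has a finite positive limit for some
$d$, so the balls are uniform in volume as well. Thus theorem \ref{thm:avg}
contains the exponential inequalities of \cite{KW,Mo} quoted above.

\subsection{A lower bound valid for all sequences}

For every finite $L\subseteq G$ containing $1_G$ and every $\gamma>0$,
amenability provides a finite nonempty set $\Phi$ with
\begin{equation}\label{eq:Phi}
\Big|\bigcap_{h\in L}\Phi h\Big|\ge(1-\gamma)|\Phi L| .
\end{equation}
Any set which is sufficiently invariant on the right will do.

\begin{prop}\label{prop:lower}
Let $\{F_n\}$ be a left F\o{}lner sequence and $0<\alpha<\beta$. The supremum
of $P(N_{\alpha,\beta}(A_nf)\ge k)$ over all actions and all $f\ge0$ is at
least $(\alpha/\beta)^{k-1}$.
\end{prop}

\begin{proof}
Let $G$ act on $[0,1]^G$, with product Lebesgue measure, by
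$(h\omega)_g=\omega_{gh}$. For $\Phi$ as in \eqref{eq:Phi}, the variable
$\zeta(\omega)=(\max_{g\in\Phi}\omega_g)^{|\Phi|}$ is uniform on $[0,1]$, and
it is constant on $L\omega$ with probability at least $1-\gamma$.

Fix $b>\beta$ and $0<p<\alpha/b$, and take the product of $2k-1$ copies of
this action. This product is ergodic. We shall choose a variable $\zeta_j$ as
above on the $j$-th copy, and a nonnegative function $u_j$ of $\zeta_j$ with
mean $1$. For odd $j$ we require $P(u_j=p)=1-\gamma$, and for even $j$ we
require $P(u_j=1/p)=p$.

Suppose $u_1,\dots,u_{j-1}$ have been chosen. By the mean ergodic theorem
there is an index $n_j$, larger than the previous ones, such that
$|A_{n_j}(u_1\cdots u_{j-1})-1|\le\gamma$ with probability at least
$1-\gamma$. If $j<2k$, choose $\zeta_j$ using $L=K_{n_j}$.

Put $f=b\,u_1\cdots u_{2k-1}$. Outside a set of measure $4k\gamma$, for each
$j\le2k$ the average $A_{n_j}f$ equals $b\,u_j\cdots u_{2k-1}$ times a factor
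in $[1-\gamma,1+\gamma]$. With probability $(1-\gamma)^kp^{k-1}$ these
products are $bp,b,\dots,bp,b$, which for small $\gamma$ gives $k$
upcrossings. Let $\gamma\to0$, and then $b\to\beta$ and $p\to\alpha/\beta$.
\end{proof}

\subsection{Temperedness is not enough}

\begin{prop}\label{prop:Z}
\begin{enumerate}
\item Let $\gamma_k\to0$. There is an increasing F\o{}lner sequence in $\Z$
with $|F_n-F_{n-1}|/|F_n|\to1$ such that for all $0<\alpha<\beta$ and
infinitely many $k$, some action and some $f\ge0$ satisfy
$P(N_{\alpha,\beta}(A_nf)\ge k)\ge\gamma_k$.
\item There is an increasing tempered F\o{}lner sequence in $\Z$ such that for
every $k$, some action and some indicator function $f$ satisfy
$P(N_{1/10,1/5}(A_nf)\ge k)\ge1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $k_p\to\infty$ with $\gamma_{k_p}\le1/p$. We start from $F_0=\{0\}$ and
proceed in stages $p=2,3,\dots$. Stage $p$ consists of $2k_p$ sets, given
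alternately by
\[
F_n=F_{n-1}\cup\big([-L_n,L_n]\setminus H_p\big)
\qquad\text{and}\qquad F_n=[-L_n,L_n],
\]
where $L_n\ge p^2|F_{n-1}|$ grows rapidly and $H_p$ is specified below.

(1) Take $H_p=p\Z$. The density of $F_n$ in $[-L_n,L_n]$ tends to $1$ and
$L_{n-1}/L_n\to0$, so the sequence has the required properties. Let $\Z$ act
on $\Z/p\Z$ by translation and let $f=2\beta p\,1_{\{0\}}$. During stage $p$,
the averages at $0$ are alternately at most $2\beta/p$ and at least $\beta$.
For large $p$ this gives $k_p$ upcrossings with probability at least $1/p$.

(2) Take $H_p=[0,2p)+4p\Z$. The sequence is F\o{}lner. It is tempered because
the density of $F_n$ in $[-L_n,L_n]$ is bounded below. On $\Z/4p\Z$ let
$f=1_{[p,2p)}$. If $x\in[0,p]$ then $f(x+j)=0$ for all $j\notin H_p$. So for
large $p$ the averages at $x$ during stage $p$ are alternately close to $0$
and to $1/4$.
\end{proof}

\subsection{Left invariance is not enough}

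\begin{proof}[Proof of theorem \ref{thm:left}]
Let $G_n$ be the group of permutations of $\{1,\dots,n\}$, let $t_n$ be the
transposition of $1$ and $n+1$, and put $F_n=G_nt_n$. Since
$K_{n-1}\subseteq G_n$, we have $K_{n-1}F_n=G_nF_n=F_n$. Thus the sequence is
left F\o{}lner and $1$-tempered.

Let $n_1<\dots<n_{2k}$ be any indices. Let the group permute the coordinates
of $\{0,1\}^{\mathbb N}$, which are independent and equal to $1$ with
probability $1/(4k)$. Put $f(x)=1$ if the set $\{j\le2k:x_{n_j+1}=1\}$ is
nonempty and its largest element is even, and $f(x)=0$ otherwise. The event
\[
E=\{x:x_1=1\text{ and }x_{n_j+1}=0\text{ for all }j\le2k\}
\]
has probability at least $1/(8k)$. For $x\in E$ and $g\in F_{n_j}$, the point
$gx$ has a $1$ in place $n_j+1$ and agrees with $x$ in all later places. Hence
$A_{n_j}f(x)$ is $0$ for odd $j$ and $1$ for even $j$.

For the last assertion, note that $\|f\|_p\le1$, whereas on $E$ we have
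$V_r(A_nf)\ge k^{1/r}$ and $J_{1/2}(A_nf)\ge k$.
\end{proof}

\section{Exponential bounds for upcrossings}\label{sec:exp}

We first reduce theorems \ref{thm:avg} and \ref{thm:smb} to uniform sequences.
Suppose $\{F_n\}$ is uniform in volume, and let $a_n$ stand for $A_nf(x)$ or
$I_n(x)$. In both cases $|F_n|a_n$ is nonnegative and nondecreasing in $n$.
Choose $\tau>1$ with $\tau^2\alpha<\beta$, divide the indices into the blocks
$\{n:\tau^j\le|F_n|<\tau^{j+1}\}$, and keep only the first and last index of
each nonempty block. The sizes of the kept sets grow geometrically. They
therefore form a uniform sequence, and the condition $|F_n|\ge n$ persists.

If $a_n\le\alpha$, the value at the first index of its block is at most
$\tau\alpha$. If $a_m\ge\beta$, all later values in its block are at least
$\beta/\tau>\alpha$. So the kept sequence crosses $[\tau\alpha,\beta/\tau]$
upward at least $N_{\alpha,\beta}(a_n)$ times. This completes the reduction.

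For the rest of the section, $0<\eps\le1/10$ and $\ell\ge1$ are such that
\begin{equation}\label{eq:lag}
F_n\text{ is }(K_{n-\ell},\eps)\text{-invariant for all }n.
\end{equation}
For $n\ge1$ there is then some $g$ with $K_ng\subseteq F_{n+\ell}$, and so
\begin{equation}\label{eq:absorb}
K_n^2=(K_ng)(K_ng)^{-1}\subseteq F_{n+\ell}F_{n+\ell}^{-1}
\subseteq K_{n+\ell}.
\end{equation}

\subsection{A weighted disjointification lemma}

An \emph{$n$-set at $y\in G$} is a set $F_nuy$ with $u\in K_{n-\ell}$. For
$\theta:G\to[0,\infty)$ we write $\theta(B)=\sum_{g\in B}\theta(g)$.

\begin{lem}\label{lem:cover}
Let $Y\subseteq G$ be finite, $q\ge1$ and $0<\eta<1$. Suppose that for every
$y\in Y$ we are given $q$ distinct indices $n$, and for each of them an
$n$-set $B_n(y)$ at $y$ with $\theta(B_n(y))\ge|F_n|$. Then among these sets
there are $B_1,\dots,B_t$, with union $W$, such that
\begin{equation}\label{eq:new}
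\theta\Big(B_j\setminus\bigcup_{i<j}B_i\Big)\ge(1-\eta)|B_j|
\qquad(1\le j\le t)
\end{equation}
and
\begin{equation}\label{eq:size}
|Y|\le(1+\eps)\Big(\frac1{1-\eta}+\frac{2\ell}{\eta q}\Big)\theta(W).
\end{equation}
\end{lem}

\begin{proof}
Examine the sets $B_n(y)$ one at a time in order of nonincreasing $n$. Keep a
set if it satisfies \eqref{eq:new} with respect to those already kept. Summing
\eqref{eq:new} gives $\sum_j|B_j|\le\theta(W)/(1-\eta)$.

Let $W_n$ consist of the points which are first covered by a kept set of index
$n$. The sets $W_n$ partition $W$. Whether $B_n(y)$ was kept or rejected,
\begin{equation}\label{eq:met}
\theta\Big(B_n(y)\cap\bigcup_{m\ge n}W_m\Big)\ge\eta|F_n|.
\end{equation}

Let $Y'$ be the set of $y\in Y$ for which some $B_n(y)$ meets a kept set
$F_mh$ of index $m\ge n+2\ell$. For such $y$, by \eqref{eq:absorb},
\[
y\in K_{n-\ell}F_n^{-1}F_mh\subseteq K_n^2F_mh\subseteq K_{m-\ell}F_mh .
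\]
It follows from \eqref{eq:lag} that
\[
|Y'|\le(1+\eps)\sum_j|B_j|\le\frac{1+\eps}{1-\eta}\,\theta(W).
\]

Put $W_n'=W_n\cup\dots\cup W_{n+2\ell-1}$. If $y\in Y\setminus Y'$ and $n$ is
one of its $q$ indices, then \eqref{eq:met} gives
\[
\theta(F_nK_{n-\ell}\,y\cap W_n')\ge\eta|F_n| .
\]
A given point of $G$ lies in $F_nK_{n-\ell}\,y$ for at most $(1+\eps)|F_n|$
elements $y$. For fixed $n$, therefore, the last inequality holds for at most
$(1+\eps)\theta(W_n')/\eta$ elements $y$. Summing over $n$,
\[
q\,|Y\setminus Y'|\le\frac{1+\eps}{\eta}\sum_n\theta(W'_n)
\le\frac{2\ell(1+\eps)}{\eta}\,\theta(W).
\]
Together the two estimates give \eqref{eq:size}.
\end{proof}

We use two choices of the parameters:
\begin{align}
\eta=\tfrac12,\quad q=1:&\qquad |Y|\le12\ell\,\theta(W),\label{eq:one}\\
\eta=\eps,\quad q=\lceil2\ell/\eps^2\rceil:&\qquad
|Y|\le(1+4\eps)\,\theta(W).\label{eq:many}
\end{align}
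The first yields a maximal inequality for displaced averages.

\begin{cor}\label{cor:max}
For every measurable $U\subseteq\Omega$ and $\delta>0$,
\[
P\big(x:A_n1_U(ux)\ge\delta\text{ for some }n
\text{ and some }u\in K_{n-\ell}\big)\le\frac{12\ell}{\delta}P(U).
\]
\end{cor}

\begin{proof}
It is enough to bound the event $E$ obtained by restricting to $n\le H$. For a
finite $\Phi\subseteq G$ and $x\in\Omega$, apply \eqref{eq:one} with
$Y=\{g\in\Phi:gx\in E\}$ and $\theta(g)=1_U(gx)/\delta$. We have
$W\subseteq K_H^2\Phi$, so $|Y|\le12\ell\,\theta(K_H^2\Phi)$. Integrating in
$x$,
\[
|\Phi|\,P(E)\le\frac{12\ell}{\delta}\,|K_H^2\Phi|\,P(U).
\]
Now let $\Phi$ run along a left F\o{}lner sequence.
\end{proof}

\subsection{The growth argument}

Given measurable sets $S_n\subseteq\Omega$ and an integer $q\ge1$, define
\begin{equation}\label{eq:Z}
Z_m=\big\{z\in\Omega:z\in K_{n-\ell}S_n
\text{ for at least $q$ indices }n\le m-2\ell\big\}.
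\end{equation}

\begin{prop}\label{prop:growth}
Let $\delta>0$, and let $T_m\subseteq\Omega$ be measurable sets such that
$A_m1_{Z_m}\le1-\delta$ on $T_m$ for every $m$. Let $E$ be the set of $x$ for
which there are $n_1<m_1<\dots<n_k<m_k$ with $x\in S_{n_i}\cap T_{m_i}$ for
all $i$. Then
\[
P(E)\le\Big(1+\frac{\delta}{12\ell}\Big)^{-\lfloor(k-1)/(q+4\ell)\rfloor}.
\]
\end{prop}

\begin{proof}
By monotone convergence we may allow only indices below a fixed bound. Choose
the indices $n_i(x),m_i(x)$ measurably for $x\in E$, and note that
$m_{i+1}(x)\ge m_i(x)+2$. The sets
\[
U_i=\bigcup_{x\in E}K_{m_i(x)}\,x
\]
are measurable, contain $E$, and increase with $i$. It suffices to prove that
\begin{equation}\label{eq:grow}
P(U_{i+q+4\ell}\setminus U_i)\ge\frac\delta{12\ell}P(U_i)
\qquad\text{whenever }i+q+4\ell\le k.
\end{equation}

Put $j=i+q+3\ell$ and fix $y\in U_i$. There are points $x\in E$ with
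$y\in K_{m_j(x)}x$. Among them choose one for which $m_j(x)$ is largest, and
set $m=m_{j+\ell}(x)$. We claim that
\begin{equation}\label{eq:claim}
F_mx\cap U_i\subseteq Z_m .
\end{equation}

Suppose that $z\in F_mx$, that $z\in K_{m_i(x')}x'$ with $x'\in E$, and that
$z\notin Z_m$. Each of the $q$ indices $n=n_e(x')$ with
$i+\ell<e\le i+\ell+q$ satisfies $n-\ell\ge m_i(x')$, and hence
$z\in K_{n-\ell}S_n$. Since $z\notin Z_m$, the largest of these indices
exceeds $m-2\ell$. Therefore
\[
s:=m_{i+q+2\ell}(x')>m .
\]
Now $y\in K_sx$, $x\in K_sz$ and $z\in K_sx'$. Applying \eqref{eq:absorb}
twice,
\[
y\in K_s^3x'\subseteq K_{s+2\ell}\,x'\subseteq K_{m_j(x')}\,x'.
\]
But $m_j(x')>s>m>m_j(x)$, contrary to the choice of $x$. This proves
\eqref{eq:claim}.

Since $x\in T_m$, at least $\delta|F_m|$ elements $g\in F_m$ satisfy
$gx\notin Z_m$. By \eqref{eq:claim} these points $gx$ lie outside $U_i$, and
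by definition they lie in $U_{j+\ell}$. Thus
\[
A_m1_{U_{j+\ell}\setminus U_i}(x)\ge\delta .
\]
Moreover $x=uy$ for some $u\in K_{m_j(x)}\subseteq K_{m-\ell}$. As $y\in U_i$
was arbitrary, corollary \ref{cor:max} gives \eqref{eq:grow}.
\end{proof}

In both applications $q$ will be as in \eqref{eq:many}, and we shall use the
following observation. For $x\in\Omega$ put
\[
Y_m(x)=\{y\in F_m:K_{m-\ell}\,y\subseteq F_m,\ yx\in Z_m\}.
\]
By \eqref{eq:lag},
\begin{equation}\label{eq:Y}
A_m1_{Z_m}(x)\le\eps+\frac{|Y_m(x)|}{|F_m|}.
\end{equation}
For each $y\in Y_m(x)$ there are $q$ indices $n\le m-2\ell$, and for each of
them an $n$-set $F_nuy$ at $y$ with $uyx\in S_n$. All these sets lie in $F_m$,
because $F_nu\subseteq K_n^2\subseteq K_{m-\ell}$.

\subsection{The bound for ergodic averages}

\begin{proof}[Proof of theorem \ref{thm:avg}]
Choose $\eps$ so small that
\[
\delta:=1-\eps-(1+4\eps)\alpha/\beta>0,
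\]
and then choose $\ell$ as in \eqref{eq:lag} and $q$ as in \eqref{eq:many}. Let
\[
S_n=\{A_nf\ge\beta\},\qquad T_m=\{A_mf\le\alpha\}.
\]
Fix $x\in T_m$ and put $\theta(g)=f(gx)/\beta$. The condition $uyx\in S_n$
says that $\theta(F_nuy)\ge|F_n|$. So lemma \ref{lem:cover} applies to
$Y_m(x)$, with $W\subseteq F_m$, and
\[
|Y_m(x)|\le(1+4\eps)\theta(F_m)\le(1+4\eps)\frac\alpha\beta|F_m| .
\]
By \eqref{eq:Y}, $A_m1_{Z_m}(x)\le1-\delta$. A point with $k+1$ upcrossings
belongs to the set $E$ of proposition \ref{prop:growth}, and the theorem
follows.
\end{proof}

\subsection{The bound for the information function}

Here the roles of the low and high values are reversed. We show that a pattern
which is almost covered by patterns of low information has a short
description.

\begin{proof}[Proof of theorem \ref{thm:smb}]
Choose $\eps$ so small that
\begin{equation}\label{eq:rate}
3\eps+\frac{\alpha}{1-\eps}+6\eps\log|\Sigma|\le\frac{\alpha+\beta}2,
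\end{equation}
and choose $\ell$ and $q$ as before. Take $n_0$ with
$\prod_{n\ge n_0}(1+2^{-\eps n})\le2^{\eps}$. Put $S_n=\{I_n\le\alpha\}$ for
$n\ge n_0$ and $S_n=\emptyset$ for $n<n_0$. The points of $S_n$ have at most
$2^{\alpha|F_n|}$ different patterns on $F_n$. Let
\[
T_m=\{A_m1_{Z_m}\le1-\eps\}.
\]

We count the patterns $x(F_m)$ with $x\notin T_m$. For such $x$, \eqref{eq:Y}
gives $|Y_m(x)|\ge(1-2\eps)|F_m|$. Apply lemma \ref{lem:cover} with
$\theta\equiv1$. We obtain distinct sets $B_j=F_{n(j)}h_j\subseteq F_m$ with
$h_jx\in S_{n(j)}$, such that
\[
\sum_j|B_j|\le\frac{|F_m|}{1-\eps},\qquad
\Big|\bigcup_jB_j\Big|\ge\frac{1-2\eps}{1+4\eps}|F_m|\ge(1-6\eps)|F_m| .
\]
The pattern $x(F_m)$ is determined by three pieces of data.

\emph{The pairs $(n(j),h_j)$.} Fix an element $g_n\in F_n$ for each $n$. It is
enough to specify the set of pairs $(n(j),g_{n(j)}h_j)$. This is a subset
$\mathcal C$ of $[n_0,\infty)\times F_m$. Since $|F_n|\ge n$, the sum
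$\sigma(\mathcal C)$ of its first coordinates is at most $2|F_m|$. The number
of such subsets is at most
\[
\sum_{\mathcal C}2^{\eps(2|F_m|-\sigma(\mathcal C))}
\le2^{2\eps|F_m|}\prod_{n\ge n_0}(1+2^{-\eps n})^{|F_m|}
\le2^{3\eps|F_m|}.
\]

\emph{The patterns on the sets $B_j$.} Given the pairs, there are at most
$\prod_j2^{\alpha|B_j|}\le2^{\alpha|F_m|/(1-\eps)}$ possibilities.

\emph{The remaining symbols.} There are at most $|\Sigma|^{6\eps|F_m|}$
possibilities.

By \eqref{eq:rate}, at most $2^{(\alpha+\beta)|F_m|/2}$ patterns occur outside
$T_m$. A pattern with $I_m\ge\beta$ has probability at most
$2^{-\beta|F_m|}$. Using $|F_m|\ge m$, we get
\begin{equation}\label{eq:exceptional}
P\big(\{I_m\ge\beta\}\setminus T_m\big)\le2^{-(\beta-\alpha)m/2}.
\end{equation}

Let $k\ge n_0$ and suppose that $I_n(x)$ has $2k$ upcrossings. The last $k$ of
them involve only indices greater than $2k$. So either $x$ lies in the set of
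\eqref{eq:exceptional} for some $m>2k$, or $x$ lies in the set $E$ of
proposition \ref{prop:growth}, applied with $\delta=\eps$. Both alternatives
have probability exponentially small in $k$, with constants independent of the
process.
\end{proof}

\section{Sharp bounds along subsequences}\label{sec:sharp}

\subsection{Random partitions and martingales}\label{sub:partitions}

Let $\Omega'=([0,1]^{\mathbb N})^G$, with product Lebesgue measure $P'$ and the
action $(h\omega)_g=\omega_{gh}$. We think of $\omega$ as attaching a sequence
of labels to each element of $G$, and we discard the null set on which two
labels coincide. For a partition $\Pi$ of $G$, let $\Pi(g)$ be the cell
containing $g$. Put $\eps_n=4^{-n}$.

\begin{lem}\label{lem:partitions}
Every left F\o{}lner sequence has a subsequence, again denoted $\{F_n\}$, for
which there are finite symmetric sets $D_n\ni1_G$ and partitions
$\Pi_n=\Pi_n^\omega$ of $G$ ($n\ge0$), depending measurably on $\omega$, such
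that:
\begin{enumerate}
\item[(a)] $\Pi_0$ consists of singletons, $\Pi_{n-1}$ refines $\Pi_n$, and
$\Pi_n^{h\omega}(g)h=\Pi_n^\omega(gh)$;
\item[(b)] $\Pi_n(g)\subseteq D_ng$ for all $g$;
\item[(c)] the event $\Gamma_n=\{F_n\subseteq\Pi_n(1_G)\}$ has probability at
least $1-\eps_n$;
\item[(d)] $|\{g\in F_n:D_{n-1}g\subseteq F_n\}|\ge(1-\eps_n)|F_n|$;
\item[(e)] if the sequence is two-sided, then
$|D_{n-1}F_nD_{n-1}|\le(1+\eps_n)|F_n|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D_0=\{1_G\}$. Given $\Pi_{n-1}$ and $D_{n-1}$, choose $F_n$ far enough
along the sequence that (d) and (e) hold. Let $L=D_{n-1}(F_n\cup\{1_G\})$ and
take $\Phi$ as in \eqref{eq:Phi} with $\gamma=\eps_n$. The \emph{leader} of a
cell $C$ of $\Pi_{n-1}$ is the point of $\Phi C$ with the largest $n$-th label.
Form $\Pi_n$ by merging the cells which have the same leader. Then (a) holds,
and (b) holds with $D_n=D_{n-1}\Phi^{-1}\Phi D_{n-1}$.

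Every cell $C$ of $\Pi_{n-1}$ which meets $F_n\cup\{1_G\}$ is contained in $L$,
so $\bigcap_{h\in L}\Phi h\subseteq\Phi C\subseteq\Phi L$. If the largest
$n$-th label in $\Phi L$ occurs in $\bigcap_{h\in L}\Phi h$, then all these
cells have the same leader. This gives (c).
\end{proof}

Fix such a subsequence and an action on $\Omega$. Let $G$ act diagonally on
$\Omega\times\Omega'$, and write $\mathbb P=P\times P'$. By (a), the finite
sets
\[
[z]_n=\{gz:g\in\Pi_n^\omega(1_G)\},\qquad z=(x,\omega),
\]
are the classes of an increasing sequence of equivalence relations. Let $\E_n$
denote averaging over $[z]_n$. It is the conditional expectation on the
$\sigma$-algebra $\cB_n$ of measurable unions of classes, and the $\cB_n$
decrease. For integrable $f$ we obtain a reverse martingale and its
differences,
\[
M_n=\E_nf,\qquad d_n=M_{n-1}-M_n .
\]
Functions on $\Omega$ are regarded as functions on $\Omega\times\Omega'$.

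For a finite nonempty $F\subseteq G$ define
\[
Q_n^F\varphi(z)=\frac1{|F|}\sum_{g\in F,\ gz\in[z]_n}\varphi(gz).
\]
Each $g$ maps a subset of a class injectively into that class. From this and
Jensen's inequality, for every convex $\chi\ge0$ with $\chi(0)=0$,
\begin{equation}\label{eq:Q}
\E_n\chi(Q_n^F\varphi)\le\E_nQ_n^F\chi(\varphi)\le\E_n\chi(\varphi).
\end{equation}

Besides Doob's maximal inequality we use the following classical results. They
apply to $(M_n)$ by restricting to finitely many indices and reversing their
order.

\begin{enumerate}
\item[(M1)] (Dubins \cite{Du}.) For $0<a<b$, a nonnegative martingale has $k$
upcrossings of $[a,b]$ with probability at most $(a/b)^k$. Hence
$\mathbb P(N_{a,b}(M_n)\ge k)\le(a/b)^{k-1}$ when $f\ge0$.
\item[(M2)] (L\'epingle \cite{Le}, Pisier and Xu \cite{PX}; see also
\cite{Bo,JKRW}.) The maps $f\mapsto V_r(M_n)$ for $r>2$ and
$f\mapsto\lambda J_\lambda(M_n)^{1/2}$ are of weak type $(1,1)$ and are bounded
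on $L^p$ for $1<p<\infty$. The constants depend only on $p$ and $r$.
\item[(M3)] (Burkholder \cite{Bu}.) Let $2\le p<\infty$. Then
$\|(\sum d_n^2)^{1/2}\|_p\le C_p\|f\|_p$. If each $e_n$ is
$\cB_{n-1}$-measurable, then $\|(\sum e_n^2)^{1/2}\|_p$ is comparable, with
constants depending only on $p$, to
\[
\Big\|\Big(\sum\E_ne_n^2\Big)^{1/2}\Big\|_p
+\Big(\sum\|e_n\|_p^p\Big)^{1/p}.
\]
(This is usually stated for martingale differences. The general case follows on
multiplying the $e_n$ by independent random signs.)
\end{enumerate}

\subsection{The order of the exponent}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
It suffices to count upcrossings among the indices $n\le H$, with a bound
independent of $H$. By truncation we may then assume that $f$ is bounded. Put
\[
\Delta=\beta-\alpha,\qquad t=\beta/\Delta,\qquad
a=\alpha+\Delta/3,\qquad b=\beta-\Delta/3,
\]
and let $Q_n=Q_n^F$ with $F=D_{n-1}F_nD_{n-1}$. The event
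$\Gamma=\bigcap_n\Gamma_n$ has $P'(\Gamma)\ge2/3$.

\medskip\noindent\textbf{Step 1.} Let $z=(x,\omega)$ with $\omega\in\Gamma$,
and let $n\ge2t$, so that $\eps_n\beta\le\Delta/6$. We claim that
\begin{align}
A_nf(x)\ge\beta&\ \Longrightarrow\
Q_n(M_{n-1}-b)^+\ge\Delta/12\ \text{ on all of }[z]_{n-1},\label{eq:high}\\
A_nf(x)\le\alpha&\ \Longrightarrow\
Q_n(a-M_{n-1})^+\ge\Delta/12\ \text{ on all of }[z]_{n-1}.\label{eq:low}
\end{align}
Let $F^+$ be the union of the cells of $\Pi_{n-1}$ which meet $F_n$, and $F^-$
the union of those contained in $F_n$. Both sets lie in
$D_{n-1}F_n\cap\Pi_n(1_G)$. By (b), (d) and (e), their sizes differ from
$|F_n|$ by at most $\eps_n|F_n|$. The functions $g\mapsto M_{n-1}(gz)$ and
$g\mapsto f(gx)$ have the same sum over each cell of $\Pi_{n-1}$. Since
$f\ge0$, in the two respective cases we have
\begin{align*}
\sum_{g\in F^+}\big(M_{n-1}(gz)-b\big)
&\ge\big(\beta-(1+\eps_n)b\big)|F_n|\ge\Delta|F_n|/6,\\
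\sum_{g\in F^-}\big(a-M_{n-1}(gz)\big)
&\ge\big((1-\eps_n)a-\alpha\big)|F_n|\ge\Delta|F_n|/6 .
\end{align*}
A point $z'\in[z]_{n-1}$ has the form $uz$ with $u\in D_{n-1}$. For
$g\in F^\pm$ we have $gz=(gu^{-1})z'\in[z']_n$ and $gu^{-1}\in F$. Since
$|F|\le2|F_n|$, the claim follows.

\medskip\noindent\textbf{Step 2.} Let $O_n$ be the set of all
$z\in\Omega\times\Omega'$ for which either $M_n(z)<b$ and the conclusion of
\eqref{eq:high} holds, or $M_n(z)>a$ and the conclusion of \eqref{eq:low}
holds. Then $O_n\in\cB_{n-1}$. We show that $O=\sum_{n\le H}1_{O_n}$ has an
exponential tail.

On $\{M_n<b\}$ and $\{M_n>a\}$ respectively,
\begin{align*}
\E_n(M_{n-1}-b)^+&=\min(M_n,b)-\E_n\min(M_{n-1},b),\\
\E_n(a-M_{n-1})^+&=\min(M_n,a)-\E_n\min(M_{n-1},a).
\end{align*}
By concavity the right-hand sides are nonnegative everywhere. Put
$\psi(s)=\min(s,a)+\min(s,b)$. Markov's inequality and \eqref{eq:Q} give
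\[
\E_n1_{O_n}\le\frac{12}\Delta\big(\psi(M_n)-\E_n\psi(M_{n-1})\big).
\]
Since $0\le\psi\le2\beta$ on $[0,\infty)$, telescoping yields
\begin{equation}\label{eq:carleson}
\E_m\sum_{n\le m}1_{O_n}\le24t\qquad\text{for every }m.
\end{equation}

Read the events in the order $O_H,O_{H-1},\dots,O_1$. For $i\ge1$, the event
that the $i$-th one to occur is $O_n$ belongs to $\cB_{n-1}$. Given this event,
by \eqref{eq:carleson} with $m=n-1$, the probability of at least
$w=\lceil48t\rceil$ further occurrences is at most $1/2$. Thus
$\mathbb P(O\ge i+w)\le\frac12\mathbb P(O\ge i)$. This holds also for $i=0$, by
\eqref{eq:carleson} with $m=H$. Therefore
\begin{equation}\label{eq:O}
\mathbb P(O\ge jw)\le2^{-j}\qquad(j\ge0).
\end{equation}

\medskip\noindent\textbf{Step 3.} Suppose that $\omega\in\Gamma$, $n\ge2t$ and
$z\notin O_n$. By step 1, $A_nf(x)\ge\beta$ implies $M_n(z)\ge b$, and
$A_nf(x)\le\alpha$ implies $M_n(z)\le a$. Hence, on $\Omega\times\Gamma$,
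\[
N_{\alpha,\beta}(A_nf)\le2t+O+N_{a,b}(M_n).
\]
The left side does not depend on $\omega$. For $k\ge6t$ we conclude from
\eqref{eq:O} and (M1) that
\[
\tfrac23\,P\big(N_{\alpha,\beta}(A_nf)\ge k\big)
\le2^{-\lfloor k/(3w)\rfloor}+(a/b)^{k/3-1}.
\]
Here $t\ge1$, $w\le49t$ and $a/b\le1-1/(3t)$. So the probability is at most
$Ce^{-ck/t}$ with absolute constants. Enlarging $C$ covers the case $k<6t$.
\end{proof}

\subsection{The bounds for variation and jumps}

From now on $Q_n=Q_n^{F_n}$. For $f\in L^1(\Omega)$ define $R_n$ by
\begin{equation}\label{eq:decomp}
A_nf=M_n+Q_nd_n+R_n .
\end{equation}

\begin{lem}\label{lem:remainder}
For $1\le p<\infty$ we have $\sum_n\|R_n\|_p\le C_p\|f\|_p$.
\end{lem}

\begin{proof}
We can write $R_n(x,\omega)=\sum_gc_g(\omega)f(gx)$, where
$\sum_g|c_g(\omega)|\le4$. For $\omega\in\Gamma_n$ we have
$M_n+Q_nd_n=A_nM_{n-1}$, so $R_n=A_n(f-M_{n-1})$. Cells of $\Pi_{n-1}$
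contained in $F_n$ contribute nothing to this average. By (b) and (d), the
bound therefore improves to $\sum_g|c_g(\omega)|\le2\eps_n$ on $\Gamma_n$.
Integrating first in $x$ and then in $\omega$ gives
$\|R_n\|_p\le(2\eps_n+4\eps_n^{1/p})\|f\|_p$.
\end{proof}

\begin{lem}\label{lem:square}
For $2\le r<\infty$, the sublinear operator
$\cS_rf=(\sum_n|Q_nd_n|^r)^{1/r}$ on $\Omega\times\Omega'$ is of weak type
$(1,1)$ and is bounded on $L^p$ for $1<p\le r$. The constants depend only on
$p$ and $r$.
\end{lem}

\begin{proof}
By \eqref{eq:Q},
\[
\|\cS_rf\|_r^r\le\sum_n\|d_n\|_r^r\le2^r\|f\|_r^r,
\]
where the last inequality comes from interpolating between $r=2$ and
$r=\infty$. Since $\cS_r\le\cS_2$, by the Marcinkiewicz theorem it remains to
prove the weak type bound for $\cS_2$. We may assume $f\ge0$.

Fix $\lambda>0$. Let $\chi_\lambda(s)=s^2$ for $|s|\le\lambda$ and
$\chi_\lambda(s)=2\lambda|s|-\lambda^2$ otherwise, and let
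$\phi=\chi_{2\lambda}$. Both functions are convex. For $s\ge0$ and $s+d\ge0$,
\begin{equation}\label{eq:bregman}
\phi(s+d)-\phi(s)-\phi'(s)d\ge1_{\{s\le\lambda\}}\,\chi_\lambda(d).
\end{equation}
Indeed, the left side is nonnegative and convex in $d$, and when
$s\le\lambda$ it equals $d^2$ for $-s\le d\le\lambda$.

Use \eqref{eq:Q}, and then \eqref{eq:bregman} with $s=M_n$ and $d=d_n$. As
$\E_nd_n=0$, we get
\[
\sum_n\int1_{\{M_n\le\lambda\}}\chi_\lambda(Q_nd_n)
\le\sum_n\int\big(\phi(M_{n-1})-\phi(M_n)\big)
\le\int\phi(f)\le4\lambda\|f\|_1 .
\]
If $\cS_2f>\lambda$ then $\sum_n\chi_\lambda(Q_nd_n)>\lambda^2$. By Doob's
inequality, $\sup_nM_n\le\lambda$ outside a set of measure at most
$\|f\|_1/\lambda$. Hence
$\mathbb P(\cS_2f>\lambda)\le5\|f\|_1/\lambda$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:var}]
Put $v_n=A_nf-M_n$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
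\begin{aligned}
V_r(A_nf)&\le V_r(M_n)+2\Big(\sum_n|v_n|^r\Big)^{1/r},\\
\lambda J_\lambda(A_nf)^{1/2}&\le\lambda J_{\lambda/2}(M_n)^{1/2}
+4\Big(\sum_n|v_n|^2\Big)^{1/2}.
\end{aligned}
\end{equation}
For the second line, note that each $\lambda$-jump of $A_nf$ is a
$\lambda/2$-jump of $M_n$ or of $v_n$. By \eqref{eq:decomp}, for $r\ge2$,
\[
\Big(\sum_n|v_n|^r\Big)^{1/r}\le\cS_rf+\sum_n|R_n| .
\]
The left sides of \eqref{eq:triangle} depend only on $x$, so their
distributions may be computed on $\Omega\times\Omega'$. Parts (1) and (2) now
follow from (M2) and lemmas \ref{lem:remainder} and \ref{lem:square}.

For part (3), by \eqref{eq:triangle} it is enough to bound
$(\sum v_n^2)^{1/2}$ in $L^p$ for $2<p<\infty$. Put $e_n=\E_{n-1}Q_nd_n$.
Applying $\E_{n-1}$ to \eqref{eq:decomp} shows that
\[
v_n=e_n+\E_{n-1}R_n+(A_nf-\E_{n-1}A_nf).
\]
The middle terms are controlled by lemma \ref{lem:remainder}. For fixed
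$\omega$, the last term is an average of the functions $A_nf(x)-A_nf(ux)$ over
certain $u\in D_{n-1}$. By (e), $|F_nu\triangle F_n|\le2\eps_n|F_n|$, so this
term has norm at most $2\eps_n\|f\|_p$.

Finally, $e_n$ is $\cB_{n-1}$-measurable. By Jensen's inequality and
\eqref{eq:Q},
\[
\E_ne_n^2\le\E_nd_n^2,\qquad\|e_n\|_p\le\|d_n\|_p .
\]
Applying (M3) to $(e_n)$ and to $(d_n)$, we obtain
\[
\Big\|\Big(\sum e_n^2\Big)^{1/2}\Big\|_p
\le C_p\Big\|\Big(\sum d_n^2\Big)^{1/2}\Big\|_p\le C'_p\|f\|_p .\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

The exponent in theorem \ref{thm:sharp} stays bounded as
$\beta/\alpha\to\infty$, whereas the exponent in Ivanov's inequality does not.

\begin{question}
Does every countably infinite amenable group have a F\o{}lner sequence and
constants $C,c>0$ such that
$P(N_{\alpha,\beta}(A_nf)>k)\le C(\alpha/\beta)^{ck}$ for all actions, all
$f\ge0$ and all $0<\alpha<\beta$?
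\end{question}

In an abelian group every F\o{}lner sequence is two-sided, so the behavior in
theorem \ref{thm:left} cannot occur.

\begin{question}
In which amenable groups does every left F\o{}lner sequence have a subsequence
satisfying \eqref{eq:KW}?
\end{question}

\end{document}
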